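\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\Z^d}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Growth constants of lattice trees and lattice animals
without the lace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Mej\'ia Miranda
and Slade: for lattice trees and lattice animals on $\Zd$, the growth
constant divided by the degree of the lattice tends to $\ee$, and so
does the critical one-point function.  The limit is $d\to\infty$ for
nearest-neighbour bonds, and large range with $d>8$ for spread-out bonds.
Earlier proofs rest on the lace expansion.  We replace it by one
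inclusion-exclusion inequality and an elementary bound on the maximum
of a convolution power.
\end{abstract}

\section{The main result}

Join $x,y\in\Zd$ by a bond if $\|x-y\|_1=1$ (the \emph{nearest-neighbour}
model), or if $0<\|x-y\|_\infty\le L$ (the \emph{spread-out} model).
Each vertex then has $K$ neighbours, where $K=2d$ or $K=(2L+1)^d-1$.
Throughout, $K\to\infty$ means $d\to\infty$ in the first model, and
$L\to\infty$ with $d>8$ fixed in the second.  The phrase ``for large $K$''
is understood in the same way.

Finite connected subgraphs are called \emph{lattice animals}, and the
acyclic ones are \emph{lattice trees}.  Let $t_n$ and $a_n$ count the
$n$-bond trees and animals that contain the origin.  The
\emph{growth constants}
\begin{equation}
    \tau=\lim_{n\to\infty}t_n^{1/n},
    \qquad
    \alpha=\lim_{n\to\infty}a_n^{1/n}
\end{equation}
exist by \cite{Klar67,Klei81}.  One argument will serve for both, so we
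let \emph{cluster} mean either lattice tree everywhere or lattice animal
everywhere.  With $|A|$ the number of bonds of a cluster $A$, the
\emph{one-point function} is
\begin{equation}
    g(z)=\sum_{A\ni0}z^{|A|}.
\end{equation}
Its radius of convergence $z_c$ is $1/\tau$ for trees and $1/\alpha$ for
animals.  Our purpose is to give a simple proof of the following theorem
of Mej\'ia Miranda and Slade \cite{MS11}.

\begin{theorem}
\label{thm:main}
Consider the nearest-neighbour model with $d\to\infty$, or the spread-out
model with $d>8$ and $L\to\infty$.  Then
\begin{equation}
\label{growth}
    \lim_{K\to\infty}\frac{\tau}{K}=\lim_{K\to\infty}\frac{\alpha}{K}=\ee,
\end{equation}
and, for both trees and animals,
\begin{equation}
\label{onept}
    \lim_{K\to\infty}g(z_c)=\ee.
\end{equation}
\end{theorem}

The difficult part is \eqref{onept}, as it is not even clear that $g(z_c)$
is finite.  The proof in \cite{MS11} starts from the fact that
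$Kz_cg(z_c)\to1$, which it takes from the lace expansion analysis of Hara
and Slade \cite{HS90,Hara08}.  A second proof for the nearest-neighbour
model \cite{MS13} also uses the lace expansion, and yields two further
terms in powers of $1/d$.  Kawamoto and Sakai \cite{KS22} use it to find
the first correction for the spread-out model.  For that model, Penrose
\cite{Penr94} had earlier proved \eqref{growth}, but not \eqref{onept},
in every dimension by another method.

An approach to high-dimensional models that avoids the lace expansion was
introduced by Duminil-Copin and Panis \cite{DP24} and developed by
Duminil-Copin, Markar, Panis and Slade \cite{DMPS26}.  The applications in
\cite{DMPS26} include spread-out lattice trees for $d>8$, though not
animals or nearest-neighbour trees.  We follow the broad strategy of these
papers: if a certain diagram is small, then the model is dominated by a
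nearly critical random walk, and this makes the diagram smaller still.
They carry it out by proving pointwise decay of the two-point function,
while controlling a correlation length.  Here we keep $z$ fixed, sort
clusters by the distance within the cluster between two marked points,
and use a convolution inequality that involves no length scale.  Only
$\ell^1$ and $\ell^\infty$ norms are then needed.

Apart from Fourier inversion and Cayley's enumeration of labelled trees
(with its generating function), everything we use is proved below.
The method requires very large $K$, which is harmless for
Theorem~\ref{thm:main}, and we do not recover the finer results of
\cite{MS13,KS22,DMPS26}.

\section{The two steps of the proof}

As in \cite{MS11}, we compare $z_c$ with $z_0=(K\ee)^{-1}$.  The first
step gives lower bounds on $z_c$ and $g(z_c)$, and the second gives an
upper bound on their product.

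\begin{lemma}
\label{lem:lower}
For every $K$ we have $z_c\ge z_0$.  Also,
$\liminf_{K\to\infty}g(z_0)\ge\ee$.
\end{lemma}

\begin{prop}
\label{prop:upper}
There is an absolute constant $C$ such that, for large $K$,
\begin{equation}
    Kz_cg(z_c)\le(1-C/K)^{-1}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write
\begin{equation}
    Kz_cg(z_c)=\frac{z_c}{z_0}\cdot\frac{g(z_c)}{\ee}.
\end{equation}
Since $g$ is increasing, Lemma~\ref{lem:lower} shows that each factor on
the right has lower limit at least $1$.  By Proposition~\ref{prop:upper},
the product has upper limit at most $1$.  So both factors tend to $1$,
and these two limits are \eqref{growth} and \eqref{onept}.
\end{proof}

Lemma~\ref{lem:lower} corresponds to the part of the argument that is
carried out in \cite{MS11}, by means of weighted plane trees and
cut-trees.  We prove it in two paragraphs.  Proposition~\ref{prop:upper}
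takes the place of the result quoted there from \cite{HS90,Hara08}.

\section{Completion of the proof}

All our upper bounds on sums over clusters come from the following
standard way of \emph{cutting} a cluster (compare \cite[Lemma~2.1]{HS90}).
Delete a set $B$ of bonds from a cluster $A$, keeping all vertices.
Let $P_1,\dots,P_s$ be bond-disjoint paths in $A\setminus B$, possibly
single vertices, with at least one in each component.  Then $A\setminus B$
is a union of bond-disjoint clusters $A_i\supset P_i$.  Indeed, start with
$A_i=P_i$.  As long as unassigned bonds remain, one of them touches some
$A_i$, and we add it to that $A_i$.  Note that $|A|=|B|+\sum_i|A_i|$, and
that $B$ and the pieces $A_i$ determine $A$.  Thus summing independently
over the pieces gives an upper bound.  Also, if $P_i$ is a geodesic
(a shortest path) in $A$, then it is a geodesic in $A_i$.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
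Let $g_n$ be the contribution to $g$ from clusters with at most $n$ bonds.
Cut a cluster by deleting all its bonds $\{0,y\}$ at the origin, using $0$
and these vertices $y$ as the paths.  The piece at $0$ is a single vertex.
Each neighbour of $0$ contributes either nothing, or a bond and a smaller
cluster.  Hence, for $z\ge0$,
\begin{equation}
\label{recursion}
    g_{n+1}(z)\le\big(1+zg_n(z)\big)^K\le\ee^{Kzg_n(z)}.
\end{equation}
Since $g_0=1$ and $Kz_0=1/\ee$, induction gives $g_n(z_0)\le\ee$ for all
$n$.  So $g(z_0)$ is finite, and $z_c\ge z_0$.

By Cayley's formula there are $(n+1)^{n-1}$ trees on $\{0,\dots,n\}$.
For $K>n$, each has at least $(K-n)^n$ injective embeddings in the lattice
with $0$ at the origin: place the vertices in turn, each at an unoccupied
neighbour of its parent.  Every $n$-bond lattice tree containing the origin
arises $n!$ times, so $t_n\ge(n+1)^{n-1}(K-n)^n/n!$.  As $a_n\ge t_n$,
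Fatou's lemma gives, for both kinds of cluster,
\begin{equation}
    \liminf_{K\to\infty}g(z_0)
    \ge\sum_{n=0}^\infty\frac{(n+1)^{n-1}}{n!}\,\ee^{-n}
    =\ee\,T(1/\ee),
\end{equation}
where $T(x)=\sum_{n\ge1}n^{n-1}x^n/n!$.  The classical identity
$T=x\ee^{T}$ \cite[Section~5.3]{Stan99}, valid for $0\le x\le1/\ee$,
shows that $T(1/\ee)=1$.
\end{proof}

We turn to Proposition~\ref{prop:upper}.  Let $D$ be the uniform
probability distribution on the neighbours of the origin, and let $*$
denote convolution on $\Zd$.  Write $\ell_A(x,y)$ for the number of
\emph{vertices} on a geodesic from $x$ to $y$ in $A$.  For $0\le z<z_c$
and $n\ge1$, set
\begin{equation}
    G_n(x)=\sum_{A\ni0,x:\ \ell_A(0,x)=n}z^{|A|},
    \qquad
    G=\sum_{n=1}^\infty G_n,
    \qquad
    f_n=Kz\,D*G_n.
\end{equation}
These functions are even, by translation invariance.  They are summable,
since $\|G\|_1\le\sum_{A\ni0}(|A|+1)z^{|A|}<\infty$.  Note that
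$G_1=g(z)\delta_0$ and $f_1=Kzg(z)D$.  Given a geodesic with $i+j$
vertices, we may cut by deleting its $i$th bond and using its two remaining
parts as the paths.  This gives
\begin{equation}
\label{submult}
    G_{i+j}\le G_i*f_j,
    \qquad\text{and hence}\qquad
    f_{i+j}\le f_i*f_j.
\end{equation}
We will bound each of the two finite quantities
\begin{equation}
    V=\sup_{n\ge1}\|G_n\|_1,
    \qquad
    S=(D*G*G*G*G)(0)
\end{equation}
by means of the other.  The use of the \emph{square diagram} $S$ to bound
intersections, as in the next lemma, goes back to \cite{BFG86,TH87}.

\begin{lemma}
\label{lem:glue}
For $0\le z<z_c$, we have $KzV(1-S)\le1$.
\end{lemma}

\begin{proof}
Let $W_n(y)$ be the contribution to $\|G_n\|_1$ from pairs $(A,x)$ with
$y\in A$.  For such a pair, take a geodesic in $A$ from $0$ to $x$, and a
path in $A$ from $y$ that stops on first meeting the geodesic, say at its
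$i$th vertex $w$.  Cutting with the resulting three paths and
$B=\varnothing$ gives
\begin{equation}
\label{W}
    W_n(y)\le\sum_{i=1}^n\sum_{w,x}G_i(w)\,G_{n+1-i}(x-w)\,G(y-w)
    \le V\,(G*G)(y).
\end{equation}

Now choose a neighbour $u$ of $0$, a pair $(A,x)$ with $\ell_A(0,x)=n$,
and a pair $(A',x')$ with $\ell_{A'}(u,x')=n$.  Give this choice the weight
$z^{|A|+|A'|+1}$, so that the total weight is $Kz\|G_n\|_1^2$.

If $A$ and $A'$ have no common vertex, then adding the bond $\{0,u\}$
produces a cluster in which $\ell(x,x')=2n$.  Translate it so that $x$ is
at the origin.  No information is lost, because the added bond is the $n$th
bond of every geodesic from $x$ to $x'$, and its removal separates $A$ from
$A'$.  These choices therefore have total weight at most
$\|G_{2n}\|_1\le V$.

In every other choice, $A$ and $A'$ share some vertex $y$.  By \eqref{W},
these have total weight at most
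\begin{equation}
    Kz\sum_{u,y}D(u)\,W_n(y)\,W_n(y-u)\le KzV^2S.
\end{equation}
Thus $Kz\|G_n\|_1^2\le V+KzV^2S$.  Take the supremum over $n$ and divide
by $V$.
\end{proof}

The next lemma says that a fixed number of convolutions lowers the maximum
of a distribution by a fixed factor, however widely spread the distribution
already is.  It is a crude relative of the inequalities of Kesten
\cite{Kest69} and of Bobkov and Chistyakov \cite{BC14}, and the dilation in
its proof is in the spirit of Hal\'asz \cite{Hala77}.  This is the only
place where we use $d>8$.

\begin{lemma}
\label{lem:spread}
There is an absolute integer $N\ge2$ such that, for large $K$, every
function $f=D*h$ with $h\ge0$ even and summable satisfies
\begin{equation}
    \|f^{*N}\|_\infty\le\frac{1}{4N^4}\,\|f\|_1^{N-1}\,\|f\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $m=r^5$, $N=r^{11}$ and $\eta=\ee^{-(N-2)/(4m^2)}$, where the integer
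$r\ge2$ is fixed so large that
\begin{equation}
\label{choice}
    N^4(4m^{-9}+\eta)\le 4r^{-1}+r^{44}\ee^{-(r-1)/4}\le\tfrac14.
\end{equation}
For large $K$, the distribution $D$ gives mass at most $2m^{-9}$ to each
coset of $m\Zd$.  Indeed, this mass is at most $1/K$ in the
nearest-neighbour model, and at most
$\lceil(2L+1)/m\rceil^d/K\to m^{-d}\le m^{-9}$ in the spread-out model.

By homogeneity we may assume that $\|f\|_1=1$.  Then $q=f*f$ is an average
of translates of $D$, and also of translates of $f$, so
\begin{equation}
\label{q}
    \sum_x q(mx)\le2m^{-9},
    \qquad
    \|q\|_\infty\le\|f\|_\infty.
\end{equation}
The Fourier transform $\hat q(k)=\sum_xq(x)\cos(k\cdot x)=\hat f(k)^2$ lies
in $[0,1]$.  Since $1-\cos mt\le m^2(1-\cos t)$, we have
$1-\hat q(mk)\le m^2(1-\hat q(k))$.  So for each $k$, either
$\hat q(mk)\ge\frac12$ or $\hat q(k)\le1-\frac{1}{2m^2}$.  In both cases,
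\begin{equation}
    |\hat f(k)|^{N-2}\le2\hat q(mk)+\eta.
\end{equation}
Multiply by $\hat q(k)$ and integrate.  By Fourier inversion and \eqref{q},
\begin{align}
    \|f^{*N}\|_\infty
    \le\int_{[-\pi,\pi]^d}|\hat f(k)|^N\frac{dk}{(2\pi)^d}
    &\le2\sum_xq(x)q(mx)+\eta\,q(0)
    \nonumber\\
    &\le(4m^{-9}+\eta)\|f\|_\infty,
\end{align}
and \eqref{choice} finishes the proof.
\end{proof}

We combine the two lemmas by a continuity argument of a familiar kind
(see \cite[Lemma~5.9]{Slad06}).

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
With $N$ from Lemma~\ref{lem:spread}, let $\varepsilon=1-2^{-1/N}$ and
$C=32\ee^8N^4$.  Take $K$ so large that Lemma~\ref{lem:spread} applies and
$C/K<\varepsilon$.  We claim that, for $0<z<z_c$,
\begin{equation}
\label{boot}
    S\le\varepsilon\quad\Longrightarrow\quad S\le C/K.
\end{equation}

Suppose that $S\le\varepsilon$, and write $g=g(z)$.
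By Lemma~\ref{lem:glue},
\begin{equation}
\label{mass}
    \|f_n\|_1\le KzV\le2^{1/N}\qquad(n\ge1).
\end{equation}
In particular $Kzg=\|f_1\|_1\le2$, so $g\le\ee^2$ by \eqref{recursion}.
Also $\|G_{n+1}\|_1\le g\|f_n\|_1$ by \eqref{submult}, so $V\le2\ee^2$.
Next, \eqref{submult}, Lemma~\ref{lem:spread} and \eqref{mass} give
\begin{equation}
    \|f_{Nn}\|_\infty\le\|f_n^{*N}\|_\infty\le(2N^4)^{-1}\|f_n\|_\infty.
\end{equation}
We iterate this from $\|f_1\|_\infty=zg$, and use \eqref{submult} and
\eqref{mass} once more, to get
\begin{equation}
\label{decay}
    \|f_n\|_\infty\le2\|f_{N^j}\|_\infty\le2\ee^2z\,(2N^4)^{-j}
    \qquad(j\ge0,\ n\ge N^j).
\end{equation}
Now $S$ is the sum of $(D*G_{n_1}*G_{n_2}*G_{n_3}*G_{n_4})(0)$ over
$n_1,\dots,n_4\ge1$.  A term with largest index $n$ is at most
$V^3\|D*G_n\|_\infty=V^3\|f_n\|_\infty/(Kz)$, and at most $N^{4(j+1)}$
terms have $N^j\le n<N^{j+1}$.  By \eqref{decay},
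\begin{equation}
    S\le\frac{(2\ee^2)^4}{K}\sum_{j=0}^\infty N^{4(j+1)}(2N^4)^{-j}
    =\frac CK,
\end{equation}
which proves \eqref{boot}.

As a function of $z$, the diagram $S$ is a power series that converges on
$[0,z_c)$, so it is continuous there.  At $z=0$ it equals $D(0)=0$, and by
\eqref{boot} it takes no value in $(C/K,\varepsilon]$.  Hence $S\le C/K$ on
all of $[0,z_c)$.  Lemma~\ref{lem:glue} now gives
\begin{equation}
    Kzg(z)\le KzV\le(1-C/K)^{-1}\qquad(0\le z<z_c),
\end{equation}
and the proposition follows by monotone convergence as $z\uparrow z_c$.
\end{proof}

\end{document}
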